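\documentclass[12pt,letterpaper,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}

\title{Global flows for ODEs by an arbitrarily small scalar Stratonovich noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every locally Lipschitz ODE in dimension $d\ge2$, we construct a Stratonovich noise, driven by one real Brownian motion, which prevents explosion from all initial conditions simultaneously. Its coefficient is smooth and arbitrarily small in $C^{1/2}$. The exponent $1/2$ is optimal, for any number of Brownian motions. Below this exponent, the noise can be chosen to depend only on a growth bound for the drift.
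\end{abstract}

\section{Introduction and main results}

Let $b:\R^d\to\R^d$ be locally Lipschitz. The solutions of $dX=b(X)dt$ may reach infinity in finite time, the model case being $b(x)=|x|^{m-1}x$ with $m>1$. Maurelli \cite{Mau20} proved that, if $d\ge2$ and $|b(x)|\le C(1+|x|^m)$, a Stratonovich noise removes this explosion almost surely, for each fixed initial condition. His noise is driven by $d$ Brownian motions and its coefficient grows like $|x|^{\vartheta}$, with $\vartheta>(m+1)/2$. Bagnara \cite{Bag23} later reduced the number of Brownian motions to two and reached $\vartheta=(m+1)/2$, with a large constant.

We show that one Brownian motion is enough, that the drift can grow at any rate, that the noise can be as small as we like, and that the exceptional null set can be taken independent of the initial condition. We consider the SDE
\begin{align}
dX=b(X)dt+\sigma(X)\circ dW,\quad X_0=x_0,\label{eq:SDE}
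\end{align}
where $W$ is a \emph{real} Brownian motion and $\sigma:\R^d\to\R^d$ is a smooth vector field. We say that \eqref{eq:SDE} has a \emph{global flow} if there are random homeomorphisms $X_{s,t}$ of $\R^d$, $0\le s\le t$, such that $X_{s,\cdot}(x)$ is the solution starting from $x$ at time $s$ and, $\bP$-a.s., $X_{s,t}(x)$ is continuous in $(s,t,x)$ and $X_{t,u}\circ X_{s,t}=X_{s,u}$. In particular the SDE is then strongly complete, and it has a unique global strong solution for every $x_0$.

We write $B_r(x)$ for the open ball and $B_r=B_r(0)$. We denote by $[f]_{\alpha,U}$ the $\alpha$-H\"older seminorm on $U$ and set $\|f\|_{\alpha,U}=\sup_U|f|+[f]_{\alpha,U}$; we omit $U$ when $U=\R^d$. The main theorem is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $b:\R^d\to\R^d$ be locally Lipschitz and let $\eps:\R^d\to(0,\infty)$ be continuous. There exists a $C^\infty$ vector field $\sigma$, with
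\begin{align*}
\|\sigma\|_{1/2,B_1(x)}\le\eps(x),\quad\forall x\in\R^d,
\end{align*}
such that the SDE \eqref{eq:SDE} has a global flow.
\end{theorem}

The noise in \cite{Mau20} depends on $b$ only through its growth. We can keep this feature for every exponent below $1/2$.

\begin{theorem}\label{thm:univ}
Let $d\ge2$, $0<\alpha<1/2$, and let $\eps,F:\R^d\to(0,\infty)$ be continuous. There exists a $C^\infty$ vector field $\sigma$, with $\|\sigma\|_{\alpha,B_1(x)}\le\eps(x)$ for all $x$, such that \eqref{eq:SDE} has a global flow for every locally Lipschitz $b$ with $\sup|b|/F<\infty$. The exceptional null set for explosion does not depend on $b$.
\end{theorem}

Above the exponent $1/2$ the noise has to be large, even if we allow several Brownian motions and ask only for non-explosion from a fixed point.

\begin{theorem}\label{thm:neg}
Let $d,n\ge1$, $m>1$, $1/2<\alpha\le1$ and $\vartheta<(m+1)/2$. Let $b$ be locally Lipschitz, with $|b(x)|\le C|x|^m$ and $b(x)\cdot x\ge C^{-1}|x|^{m+1}$ for $|x|\ge1$. Let $\sigma_1,\dots,\sigma_n$ be $C^1$ vector fields with locally Lipschitz derivatives and
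\begin{align}
\sup_{B_r}|\sigma_k|+r^\alpha[\sigma_k]_{\alpha,B_r}\le Cr^\vartheta,\quad\forall r\ge1.\label{eq:growth}
\end{align}
Let $W^1,\dots,W^n$ be independent Brownian motions. Then the solution of
\begin{align}
dX=b(X)dt+\sum_{k=1}^n\sigma_k(X)\circ dW^k,\quad X_0=x_0,\label{eq:SDEn}
\end{align}
explodes with a probability which tends to $1$ as $|x_0|\to\infty$.
\end{theorem}

Fields with $\|\sigma_k\|_\alpha<\infty$ satisfy \eqref{eq:growth} with $\vartheta=\alpha$. Hence, in dimension $d\ge2$, \emph{the explosion of every locally Lipschitz ODE can be prevented by a smooth Stratonovich noise which is small, or just bounded, in $C^\alpha$ if and only if $\alpha\le1/2$}. Theorem \ref{thm:neg} also shows that the growth exponent $(m+1)/2$ in \cite{Mau20,Bag23} cannot be lowered among coefficients satisfying \eqref{eq:growth} with $\alpha>1/2$. For the obstruction in dimension one, see \cite{Sch95} and \cite[Section 5]{Mau20}. We do not know whether Theorem \ref{thm:univ} holds for $\alpha=1/2$, and we make no claim on invariant measures.

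Our noises live on a sequence of disjoint shells, each of which takes a long time to cross. We give two constructions of such a shell. In the first one, the noise moves the solution quickly along closed curves, and keeps it most of the time at places where neighbouring curves are far apart. This gives Theorem \ref{thm:univ}. The second one starts from the fact behind the one-dimensional obstruction: noise accelerates a one-dimensional motion \cite{Sch95}. In dimension $d\ge2$ we can arrange that this acceleration takes place in an oblique, inward direction. One oscillation which is small in $C^{1/2}$ gains little. But the gains of oscillations at well separated scales add up, while their $C^{1/2}$ norms do not. This gives Theorem \ref{thm:main}.

Non-explosion by a large It\^o noise is classical, see e.g.~\cite{AMR08}; there a single Brownian motion suffices, but the Stratonovich form of the equation contains an additional damping drift. For particular drifts, small noise can be enough. Herzog and Mattingly \cite{HM15} stabilize complex polynomial ODEs by additive noise, but the resulting equations have no global flow \cite{LS14}; Maurelli expects the same failure for his noise. The closest positive result on flows that we know is by Leimbach, Mattingly and Scheutzow \cite{LMS22}. They exhibit an explosive planar system which becomes strongly complete, and has a random attractor, when one Brownian motion acts on the angle. The strong completeness criteria of \cite{LY25} require a non-explosive radial growth of the drift. Conversely, strong completeness can fail for bounded, smooth, rapidly oscillating diffusion coefficients \cite{LiS11}, and for additive noise with a strongly sheared drift \cite{CES26}.

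Several of our tools come from earlier work. Averaging a drift by a fast Stratonovich rotation goes back to Arnold, Crauel and Wihstutz \cite{ACW83}, and the reduction to an additive noise by a change of variables is also the starting point of \cite{Mau20}. The superposition of oscillations at rapidly increasing frequencies follows Nash \cite{Nas54}. The proof of Theorem \ref{thm:neg} combines a sewing argument, in the spirit of \cite{Gub04}, with an energy estimate which plays the role of the forward-backward martingale decomposition of \cite{LZ88}.

\section{Reduction to one shell}\label{sec:red}

We first recall the pathwise meaning of \eqref{eq:SDE}, due to Doss \cite{Dos77} and Sussmann \cite{Sus78}. Let $\sigma$ be a smooth complete vector field with flow $(\Phi_s)_{s\in\R}$, and fix a continuous path $W$. We call a continuous map $x$, from a time interval to $\R^d$, a \emph{$\sigma$-path with drift $u$} if $u$ is measurable and locally bounded, $\tilde x_t:=\Phi_{-W_t}(x_t)$ is locally Lipschitz and
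\begin{align}
\frac{d}{dt}\tilde x_t=D\Phi_{-W_t}(x_t)u_t\quad\text{for a.e.~}t.\label{eq:DS}
\end{align}
If $u_t=c(x_t)$ for a vector field $c$, we say that the drift is $c$. For $c=b$, \eqref{eq:DS} is an ODE for $\tilde x$, continuous in time and locally Lipschitz in space. By It\^o's formula, its maximal solution gives the maximal solution $\Phi_{W_t}(\tilde x_t)$ of \eqref{eq:SDE}. We will use four elementary properties.

\begin{itemize}
\item[(P1)] If $f$ is smooth and $df(\sigma)$ equals a constant $a$ on an open set containing the path, then
\begin{align*}
f(x_t)-f(x_s)=\int_s^tdf(x_r)u_r\,dr+a(W_t-W_s).
\end{align*}
Indeed, for $t$ near $s$ we have $f(x_t)-a(W_t-W_s)=f(\Phi_{W_s}(\tilde x_t))$, and we can differentiate, using that $f\circ\Phi_r=f+ar$ locally.
\item[(P2)] If $\Psi$ is a diffeomorphism and $x$ is a $\Psi_*\sigma$-path with drift $u$, then $y=\Psi^{-1}(x)$ is a $\sigma$-path with drift $D\Psi(y)^{-1}u$. This holds because $\Psi_*\sigma$ has flow $\Psi\circ\Phi_s\circ\Psi^{-1}$.
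\item[(P3)] The reversed path $x_{T-t}$ is a $\sigma$-path for $W_{T-t}-W_T$, with drift $-u_{T-t}$.
\item[(P4)] Let $\sigma$ have compact support. For times in $[0,T]$ and $|u|\le M$,
\begin{align}
x_t=\Phi_{W_t-W_s}\big(x_s+O(|t-s|)\big),\label{eq:local}
\end{align}
with a constant depending only on $\sigma$, $M$ and $\sup_{[0,T]}|W|$. So a bounded sequence of such paths has a subsequence which converges uniformly, with drifts converging weakly. By \eqref{eq:DS}, the limit is a $\sigma$-path with the limit drift. The same holds if the driving paths vary and converge uniformly. (Paths on subintervals are extended to $[0,T]$ with drift zero.)
\end{itemize}

We now define the shells. Let $\Gamma$ be the circle of radius $3$ and centre $(3,0,\dots,0)$ in the plane of the first two coordinates, and let
\begin{align*}
A_0=\{x:1\le\operatorname{dist}(x,\Gamma)\le2\},\qquad A_n=10^nA_0.
\end{align*}
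Set $\T=\R/2\pi\mathbb{Z}$. The function $z=\operatorname{dist}(\cdot,\Gamma)-1$, the angle $\theta$ along $\Gamma$ and the direction normal to $\Gamma$ identify $A_0$ with $[0,1]\times\T\times S^{d-2}$. (For $d=2$ this is a pair of annuli.) We transfer these coordinates to $A_n$ by dilation. The fields $\partial_z$ and $\partial_\theta$ keep the third coordinate fixed.

A path \emph{crosses $A_n$ outwards} if, on some time interval, it stays in $A_n$ and goes from $\{z=0\}$ to $\{z=1\}$; inward crossings are defined symmetrically. Since $0\in\Gamma\subset\bar B_6$, we have $A_n\subset\{10^n\le|x|\le8\cdot10^n\}$, and every path from $B_{10^n}$ to the complement of $B_{10^{n+1}}$ crosses $A_n$ outwards.

In the next two propositions, $A$ is one of the shells, $\mathring A$ is its interior, $T\ge1$ and $\eps>0$ is a number.

\begin{proposition}\label{prop:first}
Let $0<\alpha<1/2$ and $M>0$. There exists $\sigma\in C_c^\infty(\mathring A;\R^d)$, with $\|\sigma\|_\alpha\le\eps$, such that, outside an event of probability at most $\eps$, no $\sigma$-path with drift bounded by $M$ crosses $A$, in either direction, during $[0,T]$.
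\end{proposition}

\begin{proposition}\label{prop:second}
Let $b$ be a continuous vector field. There exists $\sigma\in C_c^\infty(\mathring A;\R^d)$, with $\|\sigma\|_{1/2}\le\eps$, such that, outside an event of probability at most $\eps$, no $\sigma$-path with drift $b$ crosses $A$ outwards during $[0,T]$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:univ}]
For $n\ge1$, take $0<\eps_n\le2^{-n}$ smaller than the minimum of the function $\eps$ on the closed $1$-neighbourhood of $A_n$. We choose $\sigma_n$ by applying one of the propositions to $A_n$, with $T=n$ and with $\eps_n$. For Theorem \ref{thm:univ}, we use Proposition \ref{prop:first} with $M=n\max_{A_n}F$. For Theorem \ref{thm:main}, we use Proposition \ref{prop:second}, with drift $b$ if $n$ is even and with drift $-b$ if $n$ is odd. In the odd case, by (P3), the probability of an inward crossing with drift $b$ during $[0,n]$ is at most $\eps_n$.

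The field $\sigma=\sum_n\sigma_n$ is smooth and complete. It satisfies the required bound, because a ball of radius $1$ meets at most one shell. By the Borel--Cantelli lemma, $\bP$-a.s.~the following holds, in the case of Theorem \ref{thm:univ} for all admissible $b$ at once. For all large $n$, no $\sigma$-path with drift $b$ crosses $A_n$ during $[0,n]$, outwards if $n$ is even and inwards if $n$ is odd.

So every such path is bounded on bounded time intervals, both forwards and backwards, and the same is true of $\tilde x$. The ODE \eqref{eq:DS} therefore generates a continuous flow of homeomorphisms $\tilde X_{s,t}$ of $\R^d$. Then $X_{s,t}=\Phi_{W_t}\circ\tilde X_{s,t}\circ\Phi_{-W_s}$ is a global flow for \eqref{eq:SDE}.
\end{proof}

From now on we fix $\chi\in C_c^\infty((0,1))$ with $\chi=1$ on $[1/5,4/5]$, and we set $A'=\{1/5<z<4/5\}\subset A$.

\section{First construction}

We look for coordinates $(h,\psi)$ on the cylinder in which the noise is additive and acts only on the angle $\psi$. Only the drift can then change $h$. We arrange that $|\nabla h|$ is small on average in $\psi$, and we repeat the picture at a small scale.

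\begin{proof}[Proof of Proposition \ref{prop:first}]
Take $M'\ge1$ such that $dz(u)^2+d\theta(u)^2\le M'^2$ on $A$ whenever $|u|\le M$. Set $\delta=1/(12M'T)$.

\textbf{First part: the coordinates.} Let $H_0:\R\to\R$ be smooth, with $H_0'>0$, $H_0(z+1)=H_0(z)+1$ and $H_0(z)=\delta z$ on $[0,1/2]$. Let $H_1:\T\to\R$ be a smooth function whose critical values include all the multiples of $\delta/2$ in $[0,1]$. On $\R\times\T$ we define
\begin{align*}
h(z,\theta)=H_0(z)+H_1(\theta).
\end{align*}
Then $h-z$ is bounded and $(h,\theta)$ are global coordinates. Every real number is the sum of an integer, a critical value of $H_1$ and an element of $[0,\delta/2]$. Hence every level curve of $h$ contains a point where $|\nabla h|=\delta$.

Let $g(h,\theta)$ be $|\nabla h|$ expressed in these coordinates. It is smooth and $1$-periodic in $h$, and $\min_\theta g(h,\theta)\le\delta$. By uniform continuity, for $k$ large the probability densities $\mu(h,\theta)=e^{-kg(h,\theta)}/\int_\T e^{-kg(h,\theta')}d\theta'$ satisfy $\int_\T g\mu\,d\theta\le2\delta$ for all $h$. We set
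\begin{align*}
\psi=2\pi\int_0^\theta\mu(h,\theta')d\theta'\in\T.
\end{align*}
Then $(h,\psi)$ are global coordinates too. Writing $|\nabla h|=G(h,\psi)$, we have
\begin{align}
\bar G(h):=\frac1{2\pi}\int_\T G(h,\psi)d\psi\le2\delta,\quad\forall h\in\R.\label{eq:avg}
\end{align}
Let $\partial_\psi=a_1\partial_z+a_2\partial_\theta$ be the coordinate field at fixed $h$. The functions $a_1$, $a_2$, $\nabla\psi$ are smooth and $1$-periodic in $z$, and $G$ is smooth and $1$-periodic in $h$.

\textbf{Second part: averaging.} Fix $\gamma\in(1/2,1-\alpha)$. For a large integer $N$, let $\lambda=N^\gamma$ and $\tau=N^{-\gamma-1/2}$, so that $N\tau\to0$ and $\lambda^2\tau\to\infty$. Below, $C$ does not depend on $N$. On $A$ we define
\begin{align*}
\sigma=\frac\lambda N\chi(z)\big(a_1(Nz,N\theta)\partial_z+a_2(Nz,N\theta)\partial_\theta\big).
\end{align*}
We have $|\sigma|\le C\lambda/N$ and $|D\sigma|\le C\lambda$, so $\|\sigma\|_\alpha\le CN^{\gamma+\alpha-1}\to0$.

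Consider a $\sigma$-path in $A'$, on $[s,t]\subset[0,T]$, with drift bounded by $M$. Let $z_r,\theta_r$ be its coordinates, and let $h_r,\psi_r$ be the values of $h,\psi$ at $(Nz_r,N\theta_r)$. By (P1),
\begin{align}
|\dot h_r|\le NM'G(h_r,\psi_r)\le CN,\qquad\Big|\frac d{dr}(\psi_r-\lambda W_r)\Big|\le CN.\label{eq:hpsi}
\end{align}
We introduce the random variables, independent of the path,
\begin{align*}
\Xi_j=\sup_{h,\psi}\Big|\frac1\tau\int_{j\tau}^{(j+1)\tau}G\big(h,\psi+\lambda(W_r-W_{j\tau})\big)dr-\bar G(h)\Big|.
\end{align*}
For integers $k\neq0$ we have $\bE|\tau^{-1}\int_0^\tau e^{ik\lambda W_r}dr|^2\le4/(k^2\lambda^2\tau)$. Expanding $G$ in Fourier series in $\psi$, we get $\bE\Xi_j\le C(\lambda^2\tau)^{-1/2}$.

By \eqref{eq:hpsi}, $h_r$ and $\psi_r-\lambda W_r$ vary by at most $CN\tau$ on each interval $[j\tau,(j+1)\tau]$. We sum over the intervals contained in $[s,t]$ and bound the two remaining pieces trivially. With \eqref{eq:avg}, this gives
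\begin{align*}
|z_t-z_s|&\le\frac CN+M'\int_s^tG(h_r,\psi_r)dr\\
&\le2\delta M'T+C\Big(\frac1N+N\tau+\tau\sum_{0\le j<T/\tau}\Xi_j\Big).
\end{align*}
The first term equals $1/6$. The second one does not depend on the path and tends to $0$ in $L^1(\bP)$. So, for $N$ large, with probability at least $1-\eps$ no such path joins $\{z=1/3\}$ and $\{z=2/3\}$. In particular no path crosses $A$.
\end{proof}

\section{Second construction}

At the exponent $1/2$, a small noise no longer dominates the drift at any scale. We first compute its effect in a one-dimensional problem. We then show that one oscillation reproduces this effect for all paths in the shell, and finally we iterate.

For $\beta\in\R$ and $\kappa\in[0,1/2]$, let $f(s)=f_{\beta,\kappa}(s)=\beta/(1+\kappa\cos s)$. For $q>0$ and a real Brownian motion $B$, consider
\begin{align}
\Sigma_t=a+\int_0^tqf_{\beta,\kappa}(\Sigma_s)ds+\sqrt q\,B_t.\label{eq:cell}
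\end{align}
Modulo $2\pi$, this is an ergodic diffusion, whose invariant density $\mu$ is smooth, positive and independent of $q$. We define $\rho(\beta,\kappa)=\int_\T f\mu$. The inequality in the next lemma is a periodic version of the one in \cite{Sch95}.

\begin{lemma}\label{lem:cell}
The function $\rho$ is continuous, $\rho(\beta,0)=\beta$, and $\rho(\beta,\kappa)>\beta$ if $\beta,\kappa>0$. Moreover, for every compact set $\Pi$ of parameters $\xi=(q,\beta,\kappa)$,
\begin{align*}
\Delta_L(B):=\sup_{\xi\in\Pi}\sup_{a\in\R}\Big|\frac1L\int_0^Lf_{\beta,\kappa}(\Sigma_s)ds-\rho(\beta,\kappa)\Big|
\end{align*}
is bounded uniformly in $L$ and $B$, and $\bE\Delta_L(B)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Clearly $\rho(\beta,0)=\beta$. The stationary equation says that $f\mu-\mu'/2$ is a constant, and integration shows that this constant is $\rho/2\pi$. Multiplying by $\mu$ and integrating, we find $\int f\mu^2=\rho/2\pi$. For $\beta>0$, the Cauchy--Schwarz inequality gives
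\begin{align*}
1=\Big(\int_\T\mu\Big)^2\le\int_\T f\mu^2\int_\T\frac1f=\frac\rho\beta.
\end{align*}
In case of equality $f\mu$ is constant. Then so are $\mu'$, $\mu$ and $f$, that is, $\kappa=0$.

Solutions of \eqref{eq:cell} with the same $B$ remain ordered, and $\Sigma+2\pi$ is a solution whenever $\Sigma$ is. Hence $I_L(\xi,a):=\int_0^Lf(\Sigma_s)ds$ changes by at most $2\pi/q$ when $a$ varies. Averaging $a$ against $\mu$, we get $|\bE I_L(\xi,0)/L-\rho|\le2\pi/(qL)$. As $\bE I_L(\xi,0)$ is continuous in $\xi$, so is $\rho$. Moreover $\Delta_L^\xi:=\sup_a|I_L(\xi,a)/L-\rho|$ is continuous in $\xi$ and bounded on $\Pi$, and it tends to $0$ a.s.~for each $\xi$, by the ergodic theorem.

Fix $\delta>0$. By dominated convergence, every point of $\Pi$ has a neighbourhood $U$ in $\Pi$ and a time $L_0$ such that $\bE\sup_{\xi\in U}\Delta^\xi_{L_0}<\delta$. Cutting $[0,L]$ into intervals of length $L_0$ and using the law of large numbers, we obtain $\limsup_L\sup_{\xi\in U}\Delta_L^\xi\le\delta$ a.s. Finitely many such $U$ cover $\Pi$. So $\Delta_L\to0$ a.s., and hence in $L^1$.
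\end{proof}

We now fix the data of Proposition \ref{prop:second}. Let $\ell=1/(12T)$ and
\begin{align*}
K_0=\{\tfrac13\le z\le\tfrac23,\ dz(b)\ge\ell\},\qquad K=\{\tfrac14\le z\le\tfrac34,\ dz(b)\ge\tfrac\ell2\}.
\end{align*}
Choose $P>0$ so large that $\phi_0:=\theta+Pz$, which takes values in $\T$, satisfies $d\phi_0(b)\ge1$ on $K$. Set
\begin{align*}
e=\partial_z-P\partial_\theta,\qquad v=\partial_\theta-e,\qquad\nu_0=d\phi_0,\qquad\sigma_0=\eta\chi(z)e,
\end{align*}
with $\eta>0$ to be chosen. Thus
\begin{align*}
\nu_0(e)=0,\qquad\nu_0(v)=1,\qquad dz(e)=1,\qquad dz(v)=-1.
\end{align*}
For $\kappa_0\in(0,1/2]$, also to be chosen, let $\kappa:A\to[0,\kappa_0]$ be smooth, supported in $K$ and equal to $\kappa_0$ on $K_0$.

We call $(\sigma,\phi)=(G_*\sigma_0,\phi_0\circ G^{-1})$ an \emph{admissible pair} if $G$ is a composition of diffeomorphisms which move points along the orbits of $v$ and are the identity outside $\supp\kappa$, and if, on $A$,
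\begin{align*}
q:=d\phi(v)>0,\qquad\nu:=d\phi/q\ \text{ satisfies }\ \sup|\nu-\nu_0|<1.
\end{align*}
In this case $d\phi(\sigma)=0$ and $\nu(v)=1$. For a continuous vector field $c$ on $A$, we define the \emph{effective drift}
\begin{align*}
\cH_\nu c=c+\big(\rho(\nu(c),\kappa)-\nu(c)\big)v.
\end{align*}
It depends continuously on $(\nu,c)$ in the uniform norm. We denote by $\cC(\sigma,c)$ the event that some $\sigma$-path with drift $c$ crosses $A$ outwards during $[0,T]$. By (P4), it corresponds to a closed set of driving paths, so it is measurable.

\begin{lemma}\label{lem:step}
There is a constant $C_0$, depending only on $A$ and $P$, with the following property. For every admissible pair $(\sigma,\phi)$ there are admissible pairs $(\sigma^N,\phi^N)$, indexed by the large powers $N$ of $2$, such that, as $N\to\infty$:
\begin{itemize}
\item[(a)] $\sigma^N\to\sigma$ and $\nu^N\to\nu$ uniformly;
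\item[(b)] $\limsup[\sigma^N]_{1/2}\le\max\{[\sigma]_{1/2},C_0\kappa_0\}$;
\item[(c)] if $c^N\to c$ uniformly, where $c^N$ and $c$ are continuous vector fields on $A$, then $\limsup\bP(\cC(\sigma^N,c^N))\le\bP(\cC(\sigma,\cH_\nu c))$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{First part: the new pair.} The field $G_*(\eta e)$ equals $\sigma$ on $A'$, and its orbits cross $A$ from $\{z=0\}$ to $\{z=1\}$. Integrating along them, we find a smooth $\zeta:A\to\R$ with $d\zeta(\sigma)=\sqrt q$ on $A'$. We define
\begin{align*}
S=N\phi+\sqrt N\zeta,\qquad\Psi(y)=y+\frac{\kappa(y)}{Nq(y)}\sin S(y)\,v.
\end{align*}
The sum is taken in the coordinates $(z,\theta)$, in which $v$ is constant, and we use translations in these coordinates to identify tangent spaces. The constants in $O(\cdot)$ may depend on everything except $N$. We have
\begin{align}
D\Psi&=I+\kappa\cos S\;v\otimes\nu+O(N^{-1/2}),\nonumber\\
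(D\Psi)^{-1}&=I-\frac{\kappa\cos S}{1+\kappa\cos S}\,v\otimes\nu+O(N^{-1/2}).\label{eq:DPsi}
\end{align}
For $N$ large, $\Psi$ is strictly increasing along each orbit of $v$, with positive derivative, and is the identity outside $\supp\kappa$. So it is a diffeomorphism. We set $\sigma^N=\Psi_*\sigma$ and $\phi^N=\phi\circ\Psi^{-1}$. By \eqref{eq:DPsi},
\begin{align*}
d\phi^N(\Psi(y))=\frac{d\phi(y)}{1+\kappa(y)\cos S(y)}+O(N^{-1/2}).
\end{align*}
Hence $\nu^N\to\nu$ uniformly, and the new pair is admissible for $N$ large.

Since $dS(\sigma)=\sqrt{Nq}$ on $\supp\kappa$, we have
\begin{align*}
(\sigma^N-\sigma)\circ\Psi=\frac{\kappa\cos S}{\sqrt{Nq}}\,v+\frac{\sin S}N\,d(\kappa/q)(\sigma)\,v+(\sigma-\sigma\circ\Psi).
\end{align*}
The last two terms are $O(1/N)$ and their derivatives are $O(1)$. Moreover $dS=Nq\nu+O(\sqrt N)$, and $|\nu|$ and $|(D\Psi)^{-1}|$ are bounded in terms of $A$ and $P$. So, for $N$ large,
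\begin{align}
|\sigma^N-\sigma|\le C\kappa_0(Nq)^{-1/2},\qquad|D(\sigma^N-\sigma)|\le C\kappa_0(Nq)^{1/2}\label{eq:incr}
\end{align}
pointwise on $A$, with $C$ depending only on $A$ and $P$. This completes the proof of (a).

For (b), choose $r_0>0$, independent of $N$, with two properties. First, $|\sigma(x)-\sigma(x')|\le\kappa_0|x-x'|^{1/2}$ whenever $|x-x'|\le r_0$. Second, for $x\in\supp\kappa$, the ball $\bar B_{r_0}(x)$ lies in $A$ and $q(x)/2\le q\le2q(x)$ on it. If $|x-x'|\le r_0$ and $x\in\supp\kappa$, then \eqref{eq:incr} bounds the increment of $\sigma^N-\sigma$ between $x$ and $x'$ by
\begin{align*}
C\kappa_0\min\big\{(Nq(x))^{-1/2},(Nq(x))^{1/2}|x-x'|\big\}\le C\kappa_0|x-x'|^{1/2}.
\end{align*}
This increment vanishes if neither point is in $\supp\kappa$. So the H\"older quotients of $\sigma^N$ at distances at most $r_0$ are bounded by $C_0\kappa_0$. At larger distances they are at most $[\sigma]_{1/2}+o(1)$, by (a).

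\textbf{Second part: homogenization.} Let $\beta=\nu(c)$, and let $\Pi$ be the image of $A$ under $(q,\beta,\kappa)$. For an integer $L\ge1$, let $t_j=jL/N$ and $B^j_s=\sqrt N(W_{t_j+s/N}-W_{t_j})$, $0\le s\le L$. These are independent Brownian motions. Since $N$ runs over powers of $2$, Chebyshev's inequality and the Borel--Cantelli lemma give, a.s.~and for every $L$,
\begin{align}
\frac LN\sum_{0\le t_j<T}\Delta_L(B^j)\to T\,\bE\Delta_L.\label{eq:LLN}
\end{align}
Fix a path $W$ which satisfies \eqref{eq:LLN} and is $1/3$-H\"older on $[0,T]$. We show that, if $\cC(\sigma^N,c^N)$ occurs for infinitely many $N$, then $\cC(\sigma,\cH_\nu c)$ occurs. By Fatou's lemma this implies (c).

For such $N$, let $x^N$ be a crossing and $y^N=\Psi^{-1}(x^N)$. By (P2) and \eqref{eq:DPsi}, $y^N$ is a $\sigma$-path crossing $A$, with drift
\begin{align}
u^N_t=c(y^N_t)+\big(g^N_t-\beta(y^N_t)\big)v+o(1),\qquad g^N_t:=\frac{\beta}{1+\kappa\cos S}(y^N_t).\label{eq:uN}
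\end{align}
Here and below $o(1)$ is uniform in time, as $N\to\infty$ with $L$ fixed. The drifts are uniformly bounded. By (P4), along a subsequence the time intervals converge and $y^N$ converges uniformly to a $\sigma$-path $y$ which crosses $A$ outwards. It remains to show that $g^N$ converges weakly to $\rho(\beta(y),\kappa(y))$, for then $y$ has drift $\cH_\nu c$.

Consider a block $[t_j,t_{j+1}]$ on which $y^N$ is defined, and let $(q_j,\beta_j,\kappa_j)$ be the value of $(q,\beta,\kappa)$ at $y^N_{t_j}$. By \eqref{eq:local}, $y^N$ moves by $o(1)$ on the block. We claim that
\begin{align}
\Big|\frac NL\int_{t_j}^{t_{j+1}}g^N_t\,dt-\rho(\beta_j,\kappa_j)\Big|\le\Delta_L(B^j)+o(1).\label{eq:block}
\end{align}
If $y^N$ does not meet $\supp\kappa$ on the block, this is clear, since $\rho(\beta,0)=\beta$. Otherwise $y^N$ stays in $A'$, for $N$ large. Let $\hat S_s=S(y^N_{t_j+s/N})$, lifted continuously to $\R$, and let $t=t_j+s/N$ with $0\le s\le L$. By (P1) and \eqref{eq:uN}, $\frac d{dt}\phi(y^N_t)=q(y_t^N)g^N_t+o(1)$. Hence
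\begin{align*}
N\big(\phi(y^N_t)-\phi(y^N_{t_j})\big)=\int_0^sq_jf_{\beta_j,\kappa_j}(\hat S_r)dr+o(1).
\end{align*}
By \eqref{eq:local}, Taylor's formula and $d\zeta(\sigma)=\sqrt q$,
\begin{align*}
\sqrt N\big(\zeta(y^N_t)-\zeta(y^N_{t_j})\big)&=\sqrt{q_j}\,B^j_s+O\big(\sqrt N(|W_t-W_{t_j}|^2+L/N)\big)\\
&=\sqrt{q_j}\,B^j_s+o(1).
\end{align*}
Adding these identities, we see that $\hat S$ solves \eqref{eq:cell} on $[0,L]$, with parameters $(q_j,\beta_j,\kappa_j)$ and noise $B^j$, up to an error $o(1)$. By Gronwall's lemma, it is within $o(1)$ of the exact solution starting from $\hat S_0$. This proves \eqref{eq:block}.

Let $I$ be a compact interval in the interior of the limit time interval. Summing \eqref{eq:block} over the blocks in $I$ and using \eqref{eq:LLN}, we get
\begin{align*}
\limsup_N\Big|\int_I\big(g^N_t-\rho(\beta(y_t),\kappa(y_t))\big)dt\Big|\le T\,\bE\Delta_L.
\end{align*}
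The right-hand side tends to $0$ as $L\to\infty$, by Lemma \ref{lem:cell}. Since $g^N$ is bounded, the weak convergence follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:second}]
Choose $\kappa_0$ with $C_0\kappa_0<\eps/2$. The iterates of $\cH_{\nu_0}$ are
\begin{align*}
\cH_{\nu_0}^jb=b+(\beta_j-\beta_0)v,\qquad\beta_0=\nu_0(b),\quad\beta_{j+1}=\rho(\beta_j,\kappa).
\end{align*}
Outside $K$ we have $\beta_j=\beta_0$. On $K$ we have $\beta_0\ge1$, so $\beta_j$ is nondecreasing in $j$, by Lemma \ref{lem:cell}. The function $\rho(\beta,\kappa_0)-\beta$ is bounded below by a positive constant on every compact subset of $[1,\infty)$. Therefore $\beta_j\to\infty$ uniformly on $K_0$. Since $dz(v)=-1$, we can fix $J$ such that
\begin{align*}
dz(\cH^J_{\nu_0}b)\le\ell\quad\text{on }\{\tfrac13\le z\le\tfrac23\}.
\end{align*}
By (P1), on $\cC(\sigma_0,\cH_{\nu_0}^Jb)$ we have $\frac13\le\ell T+2\eta\sup_{[0,T]}|W|$, where $\ell T=\frac1{12}$. So, for $\eta$ small, the following holds for $j=0$:
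\begin{align}
\sup|\sigma_j|<\frac\eps2,\qquad[\sigma_j]_{1/2}<\frac\eps2,\qquad\bP\big(\cC(\sigma_j,\cH_{\nu_j}^{J-j}b)\big)<\eps.\label{eq:ind}
\end{align}

Suppose that an admissible pair $(\sigma_j,\phi_j)$, with associated form $\nu_j$, satisfies \eqref{eq:ind} for some $j<J$. We apply Lemma \ref{lem:step} to it, with
\begin{align*}
c^N=\cH_{\nu^N}^{J-j-1}b,\qquad c=\cH_{\nu_j}^{J-j-1}b.
\end{align*}
By (a), $c^N\to c$ uniformly. Also $\cH_{\nu_j}c=\cH_{\nu_j}^{J-j}b$. Hence, for $N$ large, $(\sigma_{j+1},\phi_{j+1})=(\sigma^N,\phi^N)$ satisfies \eqref{eq:ind} for $j+1$. After $J$ steps we obtain the required field $\sigma=\sigma_J$.
\end{proof}

\section{Explosion above the exponent one half}

Theorem \ref{thm:neg} follows by scaling from the next estimate. It says that a noise which is small in $C^\alpha$, $\alpha>1/2$, has a small effect, however large its It\^o--Stratonovich correction is. No ellipticity is assumed. In this section $\|\cdot\|_{L^p}$ is the norm in $L^p(\bP)$.

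\begin{proposition}\label{prop:apriori}
Let $1/2<\alpha\le1$. Let $b$ be Lipschitz with $|b|\le1$. Let $\sigma_1,\dots,\sigma_n$ be compactly supported and $C^1$, with Lipschitz derivatives and $\|\sigma_k\|_\alpha\le\eps\le1$. If $X$ solves \eqref{eq:SDEn} and $Z_t=X_t-x_0-\int_0^tb(X_s)ds$, then
\begin{align*}
\bE\sup_{t\le1}|Z_t|\le C\eps,
\end{align*}
where $C$ depends only on $d$, $n$ and $\alpha$.
\end{proposition}

We will compare $X$ with the flows of mollified coefficients. For these we need a bound which does not involve second derivatives. We use the standard facts that an SDE whose coefficients are smooth and bounded with all derivatives has a smooth flow, and that the derivatives of this flow have moments of all orders, bounded uniformly in the starting point and locally uniformly in time \cite[Chapter 4]{Kun90}.

\begin{lemma}\label{lem:flow}
Let $v_1,\dots,v_n$ be smooth vector fields on $\R^{d'}$, bounded with all derivatives. Assume that $|v_k|\le K$ and $|Dv_k|\le K\delta h^{-1/2}$, with $\delta,h\in(0,1]$. Let $Y_t(x)=x+R_t(x)$ be the flow of $dY=\sum_kv_k(Y)\circ dW^k$, and let $p>d'$ be an even integer. Then, for $t\le h$ and all $x,x'$,
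\begin{align*}
\|R_t(x)-R_t(x')\|_{L^p}\le C\delta\big(|x-x'|^{1-d'/p}+|x-x'|\big),
\end{align*}
where $C$ depends only on $d'$, $n$, $p$ and $K$.
\end{lemma}

\begin{proof}
Fix a unit vector $a$, and let $\xi_t=(\delta^{-1}DR_t(x)a,1)\in\R^{d'+1}$. We have
\begin{align*}
d(DR\,a)=\sum_kDv_k(Y)(DR\,a+a)\circ dW^k.
\end{align*}
So $\xi$ solves a linear Stratonovich equation with coefficients bounded by $Ch^{-1/2}$. By the product rule, so does $\Xi=\xi^{\otimes p}$:
\begin{align}
d\Xi=\sum_kM_k(Y)\Xi\circ dW^k,\qquad|M_k|\le Ch^{-1/2}.\label{eq:Xi}
\end{align}
The matrices $M_k$ are smooth and bounded with all derivatives. As $p$ is even, $|\xi|^p=c\cdot\Xi$ for a fixed tensor $c$.

Define $U(t,x)$ by $\bE[c\cdot\Xi_t]=U(t,x)\cdot\Xi_0$, where $\Xi$ solves \eqref{eq:Xi} from an arbitrary $\Xi_0$ and $Y_0=x$. Then $U$ is smooth, with bounded derivatives for $t\le h$. The backward Kolmogorov equation for $(Y,\Xi)$ reads
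\begin{align*}
\partial_tU=\frac12\sum_k\mathcal A_k^2U,\qquad U(0,\cdot)=c,\qquad\mathcal A_k=v_k\cdot\nabla+M_k^T.
\end{align*}
Fix $\bar x\in\R^{d'}$ and let $w(x)=\exp(-\sqrt{1+|x-\bar x|^2})$. In $L^2(w\,dx)$, the formal adjoint of $\mathcal A_k$ is $-\mathcal A_k+Q_k$, where
\begin{align*}
Q_k=M_k+M_k^T-w^{-1}\operatorname{div}(wv_k)I,\qquad|Q_k|\le Ch^{-1/2}.
\end{align*}
With the norm and scalar product of this space, we obtain
\begin{align*}
\frac d{dt}\|U\|^2=\sum_k\big(-\|\mathcal A_kU\|^2+\langle\mathcal A_kU,Q_kU\rangle\big)\le\frac14\sum_k\|Q_kU\|^2\le\frac Ch\|U\|^2.
\end{align*}
Hence $\|U(t,\cdot)\|\le C$ for $t\le h$. Since $\bE|\xi_t|^p\le|U(t,x)|$, letting $a$ run over a basis gives
\begin{align*}
\bE\int_{B_2(\bar x)}|DR_t(x)|^pdx\le C\delta^p.
\end{align*}
Morrey's inequality now gives the claim for $|x-x'|\le1$. The general case follows by subdividing the segment from $x$ to $x'$.
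\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Fix an even $p$ so large that $\gamma:=\alpha-\frac12-\frac{d+1}p>0$, and let $\beta=1-\frac{d+1}p$. For $h\le1$, let $\sigma_k^h$ be the convolution of $\sigma_k$ with a fixed smooth, compactly supported kernel at scale $h$. Then
\begin{align*}
|\sigma_k^h|\le\eps,\qquad|D\sigma_k^h|\le C\eps h^{\alpha-1},\qquad|\sigma_k^h-\sigma_k^{h/2}|\le C\eps h^\alpha.
\end{align*}
Let $x+R^h_{s,t}(x)$ be the flow of $dY=\sum_k\sigma_k^h(Y)\circ dW^k$.

\textbf{First part: two consecutive scales.} Take a smooth function $\psi$ on $\R$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. We apply Lemma \ref{lem:flow} on $\R^{d+1}$, with $\delta=\eps h^{\alpha-1/2}$, to the fields
\begin{align*}
v_k(x,r)=\big(\sigma_k^h(x)+\psi(r/h)(\sigma_k^{h/2}-\sigma_k^h)(x),\,0\big).
\end{align*}
Their flow is the one of $\sigma^h$ on $\{r=0\}$ and the one of $\sigma^{h/2}$ on $\{r=h\}$. For $0\le t-s\le h$, we get
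\begin{align}
\|R^{h/2}_{s,t}(x)-R^{h/2}_{s,t}(x')\|_{L^p}&\le C\eps h^{\alpha-1/2}\big(|x-x'|^\beta+|x-x'|\big),\label{eq:R1}\\
\|R^{h/2}_{s,t}(x)-R^h_{s,t}(x)\|_{L^p}&\le C\eps h^{\alpha-1/2}h^\beta.\label{eq:R2}
\end{align}

\textbf{Second part: summing over the scales.} Let
\begin{align*}
E(h)=\sup_{x_0}\|Z_h-R^h_{0,h}(x_0)\|_{L^p},\qquad a(h)=1+E(h)/h.
\end{align*}
We first note that $a(h)\to1$ as $h\to0$. Indeed, $\sigma_k$ and $D\sigma_k\,\sigma_k$ are Lipschitz, and they differ uniformly by $O(h)$ from $\sigma_k^h$ and $D\sigma_k^h\,\sigma_k^h$. Writing both equations in It\^o form, Gronwall's lemma gives $\|X_t-x_0-R^h_{0,t}(x_0)\|_{L^p}=O(h)$ for $t\le h$. Inserting this in the equations gives $E(h)=O(h^{3/2})$. The constants here depend on the derivatives of $\sigma_k$, but we use only the limit.

Now put $s=h/2$ and $Y=x_0+R^s_{0,s}(x_0)$. By the flow property,
\begin{align*}
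Z_h-R^h_{0,h}(x_0)={}&\big[Z_s-R^s_{0,s}(x_0)\big]+\big[Z_h-Z_s-R^s_{s,h}(X_s)\big]\\
&+\big[R^s_{s,h}(X_s)-R^s_{s,h}(Y)\big]+\big[R^s_{0,h}(x_0)-R^h_{0,h}(x_0)\big].
\end{align*}
By the Markov property, each of the first two brackets has norm at most $E(s)$. Since $|b|\le1$, we have $\|X_s-Y\|_{L^p}\le E(s)+s=s\,a(s)$. The map $R^s_{s,h}$ is independent of $(X_s,Y)$. So \eqref{eq:R1}, Jensen's inequality and $a(s)\ge1$ bound the third bracket by $C\eps h^{1+\gamma}a(s)$. By \eqref{eq:R2}, the fourth one is bounded by $C\eps h^{1+\gamma}$. Therefore
\begin{align*}
a(h)\le(1+C\eps h^\gamma)\,a(h/2).
\end{align*}
Iterating, we find $a(h)\le\exp(C\eps h^\gamma)$, and so $E(h)\le C\eps h$.

The It\^o form of the mollified equation gives
\begin{align*}
\|R^h_{0,h}(x_0)\|_{L^p}\le C(\eps h^{1/2}+\eps^2h^{\alpha})\le C\eps h^{1/2}.
\end{align*}
By the Markov property, we conclude that $\|Z_t-Z_s\|_{L^p}\le C\eps|t-s|^{1/2}$ for $s,t\in[0,1]$. Since $p>2$, Kolmogorov's continuity criterion yields the claim.
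\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Let $r=|x_0|$ be large, $y_0=x_0/r$ and $\delta=(m+1)/2-\vartheta>0$. For $a\in(0,1]$, the process $\tilde X_t=r^{-1}X_{ar^{1-m}t}$ solves an equation of the form \eqref{eq:SDEn}, starting from $y_0$, with coefficients
\begin{align*}
\tilde b(y)=ar^{-m}b(ry),\qquad\tilde\sigma_k(y)=\sqrt a\,r^{-(m+1)/2}\sigma_k(ry).
\end{align*}
By the assumptions on $b$, there are $\ell\in(0,1/4)$ and $c>0$, independent of $x_0$ and $a$, such that $\tilde b(y)\cdot y_0\ge ca$ on $\bar B_\ell(y_0)$. We fix $a$, independent of $x_0$, so small that $|\tilde b|\le\ell/2$ on $B_{1/2}(y_0)$; then $ca\le\ell/2$. By \eqref{eq:growth}, $\|\tilde\sigma_k\|_{\alpha,B_2}\le Cr^{-\delta}$.

We multiply $\tilde b$ and $\tilde\sigma_k$ by a translate of a fixed smooth cutoff, with values in $[0,1]$, equal to $1$ on $\bar B_\ell(y_0)$ and supported in $B_{1/2}(y_0)$. By Proposition \ref{prop:apriori}, the resulting equation satisfies $\sup_{t\le1}|Z_t|\le ca/2$ with probability at least $1-Cr^{-\delta}$. On this event its solution stays in $B_\ell(y_0)$ up to time $1$, so it coincides with $\tilde X$, and
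\begin{align*}
|\tilde X_1|\ge\tilde X_1\cdot y_0\ge1+ca/2=:\Lambda>1.
\end{align*}

Thus, starting from any point of norm $r$, the process $X$ reaches the sphere of radius $\Lambda r$ within time $ar^{1-m}$, with probability at least $1-Cr^{-\delta}$. We apply the strong Markov property at the successive hitting times of the spheres of radii $\Lambda^jr$. With probability at least $1-C\sum_{j\ge0}(\Lambda^jr)^{-\delta}$, all these spheres are reached by the finite time $a\sum_{j\ge0}(\Lambda^jr)^{1-m}$. On this event $X$ explodes, and its probability tends to $1$ as $r\to\infty$.
\end{proof}

\begin{thebibliography}{ACW83}

\bibitem[ACW83]{ACW83} L.~Arnold, H.~Crauel and V.~Wihstutz. Stabilization of linear systems by noise. \emph{SIAM J. Control Optim.} 21 (1983), 451--461.

\bibitem[AMR08]{AMR08} J.~A.~D. Appleby, X.~Mao and A.~Rodkina. Stabilization and destabilization of nonlinear differential equations by noise. \emph{IEEE Trans. Automat. Control} 53 (2008), 683--691.

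\bibitem[Bag23]{Bag23} M.~Bagnara. A suitable nonlinear Stratonovich noise prevents blow-up in the Euler equations and other SPDEs. arXiv:2312.10446.

\bibitem[CES26]{CES26} D.~Chemnitz, M.~Engel and M.~Scheutzow. Stochastic flows with strong shear -- Part I: strong completeness and set attractors. arXiv:2610.06321.

\bibitem[Dos77]{Dos77} H.~Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 99--125.

\bibitem[Gub04]{Gub04} M.~Gubinelli. Controlling rough paths. \emph{J. Funct. Anal.} 216 (2004), 86--140.

\bibitem[HM15]{HM15} D.~P. Herzog and J.~C. Mattingly. Noise-induced stabilization of planar flows I. \emph{Electron. J. Probab.} 20 (2015).

\bibitem[Kun90]{Kun90} H.~Kunita. \emph{Stochastic flows and stochastic differential equations}. Cambridge University Press, 1990.

\bibitem[LiS11]{LiS11} X.-M. Li and M.~Scheutzow. Lack of strong completeness for stochastic flows. \emph{Ann. Probab.} 39 (2011), 1407--1421.

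\bibitem[LMS22]{LMS22} M.~Leimbach, J.~C. Mattingly and M.~Scheutzow. Noise-induced strong stabilization. arXiv:2009.10573.

\bibitem[LS14]{LS14} M.~Leimbach and M.~Scheutzow. Blow-up of a stable stochastic differential equation. arXiv:1408.0933.

\bibitem[LY25]{LY25} X.-M. Li and K.~Ying. Strong completeness of SDEs and non-explosion for RDEs with coefficients having unbounded derivatives. arXiv:2502.08799.

\bibitem[LZ88]{LZ88} T.~J. Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem[Mau20]{Mau20} M.~Maurelli. Non-explosion by Stratonovich noise for ODEs. \emph{Electron. Commun. Probab.} 25 (2020), no.~68, 1--10.

\bibitem[Nas54]{Nas54} J.~Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem[Sch95]{Sch95} M.~Scheutzow. An integral inequality and its application to a problem of stabilization by noise. \emph{J. Math. Anal. Appl.} 193 (1995), 200--208.

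\bibitem[Sus78]{Sus78} H.~J. Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6 (1978), 19--41.

\end{thebibliography}

\end{document}
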